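# Spectral multipliers for sub-Laplacians with drift: no loss of derivatives, and singularities on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We strengthen the multiplier theorem of Martini, Ottazzi and Vallarino for sub-Laplacians with drift in three ways. On every connected Lie group, a Mihlin–Hörmander theorem without drift implies the theorem with drift, with no loss of derivatives. This gives the optimal order of smoothness on $\mathbb R^d$, on Métivier groups and on the Engel group. On every group, the theorem with drift extends to multipliers that are singular near the vertex of the critical parabola. On nilpotent groups, a multiplier that is regular at infinity is $L^p$-bounded if and only if its boundary value is a Fourier multiplier of $L^p(\mathbb R)$.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected Lie group with right Haar measure $\mu$. Let $X_1,\dots,X_\nu$ be left-invariant vector fields satisfying Hörmander's condition, and let $|x|$ be the Carnot–Carathéodory distance from $x$ to the identity $e$. Put $\Delta=-\sum X_j^2$ and $D=\sqrt\Delta$.

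For a nontrivial positive character $\chi$, set
$$X=\sum (X_j\chi)(e)X_j,\qquad b=\tfrac12\Big(\sum|X_j\chi(e)|^2\Big)^{1/2},\qquad \mu_X=\chi\mu .$$
The operator $\Delta_X=\Delta-X$ is self-adjoint on $L^2(\mu_X)$. With $D_X=\sqrt{\Delta_X-b^2}$, one has $M(D_X)=\chi^{-1/2}M(D)\chi^{1/2}$; see [HMM].

By duality we consider only $1\le p<2$. Put
$$\alpha_p=1/p-1/2,\qquad W=2\alpha_p b,\qquad \Sigma_W=\{\zeta:|\operatorname{Im}\zeta|<W\}.$$
Let $H^\infty_e(\Sigma_W)$ be the space of even bounded holomorphic functions on $\Sigma_W$. We write $M_W(\lambda)=M(\lambda+iW)$ for the boundary value of such a function.

For $p>1$, $\|T\|_{p,\mu}$ is the operator norm on $L^p(\mu)$. For $p=1$, it is the norm from the local Hardy space $\mathfrak h^1(\mu)$ of [MV] to $L^1(\mu)$. We use the same notation for $\mu_X$. The space of Fourier multipliers of $L^q(\mathbb R)$ is $\mathcal M_q$.

Fix an even $\psi_0\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $\psi_1=\psi_0(\cdot/2)-\psi_0(2\,\cdot)$. Throughout, $1<r<\infty$ and $s>1/r$. With $H^s_r$ the $L^r$ Sobolev space on $\mathbb R$, define
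$$\|F\|_{s,r}=\|\psi_0F\|_{H^s_r}+\sup_{R\ge1}\|\psi_1F(R\,\cdot)\|_{H^s_r}.$$
This is equivalent to the norm of $\mathbf H^{s,-1/r}_{r,\infty}$ in [MOV]. We compare two estimates:
$$\|F(D)\|_{p,\mu}\le C\|F\|_{s,r}\qquad\text{for all even }F,\tag{H}$$
$$\|M(D_X)\|_{p,\mu_X}\le C\|M_W\|_{s,r}\qquad\text{for all }M\in H_e^\infty(\Sigma_W).\tag{HX}$$

### 1.2. Previous results

Hebisch, Mauceri and Meda [HMM] showed that holomorphy in $\Sigma_W$ is necessary on amenable groups. They also proved a multiplier theorem on groups of polynomial growth.

Martini, Ottazzi and Vallarino [MOV, Theorem 3.1] proved (HX) under three assumptions (A), (B), (C) on convolution kernels. They verified these on groups of polynomial growth and on rank-one solvable extensions of stratified groups. On a stratified group of homogeneous dimension $Q$ they need $s>(Q+1)\alpha_p$.

Garg and Singh [GS] lowered this to $s>(d+1)\alpha_p$ on Métivier groups of dimension $d$. They ask whether $s>d\alpha_p$ suffices on two-step groups.

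All these theorems force the global part of the kernel to be integrable. Weakening the hypothesis so that it does not is posed as a "challenging problem" in [MOV]. Such results are known for spherical multipliers on rank-one symmetric spaces (Ionescu [I], Wróbel [Wr]) and on trees (Celotto, Meda and Wróbel [CMW]). The hypotheses of Theorems B and C below are modelled on the last two papers.

### 1.3. New results

**Theorem A.** *Let $1\le p<2$. On every connected Lie group, (H) implies (HX) for every drift, with the same $p,s,r$. If $G$ is stratified, $\Delta$ is homogeneous and $p>1$, then (H) and (HX) are equivalent.*

**Corollary.** *For $1<p<2$, estimate (HX) holds whenever $s>n\alpha_p$, with $n$ as in the last column.*

| $G$ | previous $n$ | new $n$ |
|---|---|---|
| polynomial growth | $\max\{d_0,d_\infty+2-\delta\}$ [MOV] | $\max\{d_0,d_\infty\}$ |
| stratified | $Q+1$ [MOV] | $Q$ |
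| $\mathbb R^d$, or Métivier of dimension $d$ | $d+1$ [MOV, GS] | $d$ |
| Engel group | $8$ [MOV] | $4$ |
| $N\rtimes\mathbb R$ as in [MOV], $N$ Métivier | $Q_N+1$ [MOV] | $\dim N+1$ |

*Here $d_0,d_\infty$ are the local dimension and the dimension at infinity, and $\delta\in(0,1]$ is the annular decay exponent of [MOV]. In the first row $r$ must be large enough. In the others $r=1/\alpha_p$. In rows two to four $\Delta$ is homogeneous, and on the Engel group it is the standard sub-Laplacian.*

*The first four rows also hold for $p=1$. In rows three and four, (HX) fails if $1<p<2$ and $s<n\alpha_p$.*

The Engel row uses the recent preprint [HY]. The question of [GS] thus has a positive answer on Métivier groups. On every stratified group it is equivalent, for $p>1$, to the question without drift.

Theorem A also applies, for large $s$, to the distinguished Laplacians on Iwasawa $NA$ groups of arbitrary rank, for which (H) follows from [CGHM]. This case was raised in [OV].

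The next theorem shows that (HX) always implies a stronger estimate. In particular, for $p>1$ it strengthens [MOV, Theorem 3.1] under that theorem's own assumptions, when the width parameter in their assumption (C) is $b$.

**Theorem B.** *Let $G$ be any connected Lie group, let $1<q<p<2$, and assume (HX). Put $\Lambda=W\cot\big(\frac{\pi\alpha_p}{2\alpha_q}\big)$ and let $\omega\in C_c^\infty(-\Lambda,\Lambda)$. Then, for all $M\in H_e^\infty(\Sigma_W)$,*
$$\|M(D_X)\|_{p,\mu_X}\le C\big(\|\omega M_W\|_{\mathcal M_q}+\|(1-\omega)M_W\|_{s,r}\big).\tag{1}$$

**Theorem C.** *Let $G$ be nilpotent, let $1<p<2$, and assume (HX), for instance with $s,r$ as in the Corollary. Then (1) holds with $q=p$ and any $\omega\in C_c^\infty(\mathbb R)$. Conversely, for all $M\in H^\infty_e(\Sigma_W)$,*
$$\|M_W\|_{\mathcal M_p}\le\|M(D_X)\|_{p,\mu_X}.\tag{2}$$
*Hence, if $\|(1-\omega)M_W\|_{s,r}<\infty$ for some such $\omega$, then $M(D_X)$ is bounded on $L^p(\mu_X)$ if and only if $M_W\in\mathcal M_p$.*

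For example, let $M(\zeta)=(\zeta^2-(\lambda_0+iW)^2)^{i\gamma}$ with $\gamma\neq0$ real. Then $M_W$ is discontinuous, so the theorems of [HMM, MOV, GS] do not apply. Theorem B applies if $|\lambda_0|<W\cot(\pi\alpha_p)$, and Theorem C applies for every real $\lambda_0$.

**Scope.** We treat only the strip $\Sigma_W$, which is the one occurring in all applications in [MOV]. Their conditional theorem also allows other widths. We make no claim about singular multipliers at $p=1$. On the $ax+b$ group, for some drifts, [MOV, Theorem 4.6] needs fewer derivatives than the known theorem without drift. In that case Theorem B should be applied to their estimate.

### 1.4. Elementary properties of the norms

The norm $\|\cdot\|_{s,r}$ dominates the supremum norm, and multiplication by a symbol of order $0$ is bounded for it. Moreover,
$$\|F(\sigma\pm\cdot)\|_{s,r}\le C(1+|\sigma|)^{C}\|F\|_{s,r},\qquad \|F(\cdot/R)\|_{s,r}\le C\|F\|_{s,r}\quad(R\ge1).\tag{3}$$
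For the first inequality, at scales larger than $8(1+|\sigma|)$ the rescaled translation has size at most $1/8$. The remaining scales involve only an interval of length $O(1+|\sigma|)$ about $0$, and cost a power of that length.

The second inequality holds because dilation multiplies the homogeneous Sobolev seminorm by $R^{1/r-s}$. The same observation and Hölder continuity give, for some $\epsilon>0$,
$$\|\psi_1\,(F(t\,\cdot)-F(0))\|_{H^s_r}\le Ct^\epsilon\|F\|_{s,r}\qquad(0<t\le1).\tag{4}$$

## 2. Removing the drift

### 2.1. Notation

Let $\ell=-(2b)^{-1}\log\chi$. This is a homomorphism $G\to\mathbb R$ with $\sum(X_j\ell)^2=1$, so $|\ell(x)|\le|x|$. From now on, operators act on $(G,\mu)$ unless stated otherwise. Operator identities are understood as identities of forms on $C_c^\infty(G)$. We use $\hat\phi(\tau)=\int\phi(t)e^{-it\tau}dt$.

If $T$ has Schwartz kernel $K(x,y)$, let $\phi\bullet T$ be the operator with kernel
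$$\phi(\ell(y)-\ell(x))\,K(x,y).$$
Writing $e_\zeta(t)=e^{\zeta t}$, we have $e_\zeta\bullet T=e^{-\zeta\ell}Te^{\zeta\ell}$. In particular,
$$\chi^{1/p}M(D_X)\chi^{-1/p}=e_W\bullet M(D).\tag{5}$$

All our operators are locally bounded on $L^2$. For such $T$ and $f,g\in C_c^\infty$, the map $\phi\mapsto\langle(\phi\bullet T)f,g\rangle$ is a compactly supported distribution with bounded Fourier transform. Hence $\phi\bullet T$ makes sense for $\phi\in H^1_{\rm loc}(\mathbb R)$, where $H^1=H^1_2$. For $\phi\in H^1$ and every $q$,
$$\phi\bullet T=\frac1{2\pi}\int\hat\phi(\tau)\,e^{-i\tau\ell}Te^{i\tau\ell}\,d\tau,\qquad \|\phi\bullet T\|_{q\to q}\le C\|\phi\|_{H^1}\|T\|_{q\to q}.\tag{6}$$

For a measure $k$, put $R(k)f(x)=\int f(xy)\,dk(y)$. Then $\phi\bullet R(k)=R(\phi(\ell)k)$.

As in [CGT, HMM, MOV], we use finite propagation speed: the kernel of $\cos(tD)$ is supported where $|x^{-1}y|\le|t|$. Thus $\phi\bullet\cos(tD)=0$ if $\phi$ vanishes near $[-|t|,|t|]$.

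### 2.2. An exact formula

**Lemma 1.** *For each $W>0$ there is a complex measure $m$ on $\mathbb R^2$, with all absolute moments finite, such that*
$$e_W\bullet M(D)=\int e^{-i\tau\ell}\,\big[M_W(\sigma+D)+M_W(\sigma-D)\big]\,e^{i\tau\ell}\,dm(\tau,\sigma)\tag{7}$$
*for every $M\in H^\infty_e(\Sigma_W)$ that is continuous on the closed strip.*

*Proof.* Choose a smooth $\beta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. With $a=v-t$ and $c=v+t$, set
$$\Psi(v,t)=e^{Wa}\beta(a)-\frac{\beta(a)\beta(c)}{e^{-Wa}+e^{-Wc}}.$$
The first term is a Schwartz function of $a$. The second is a Schwartz function of $(a,c)$, since it is supported in $\{a,c\le2\}$ and all its derivatives are $O(e^{W\min(a,c)})$. Therefore
$$\Psi(v,t)=\int e^{i\tau v-i\sigma t}\,dm(\tau,\sigma)$$
for a measure $m$ with all absolute moments finite.

Changing the sign of $t$ interchanges $a$ and $c$, so
$$e^{Wt}\Psi(v,t)+e^{-Wt}\Psi(v,-t)=e^{Wv}\big[\beta(a)+\beta(c)-\beta(a)\beta(c)\big].$$
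The bracket equals $1$ whenever $\min(a,c)=v-|t|\le1$.

First take $M(\zeta)=\cos(t\zeta)$. Then
$$M_W(\sigma+\lambda)+M_W(\sigma-\lambda)=(e^{Wt}e^{-i\sigma t}+e^{-Wt}e^{i\sigma t})\cos(t\lambda).$$
So the right side of (7) is
$$\big[e^{Wt}\Psi(\cdot,t)+e^{-Wt}\Psi(\cdot,-t)\big]\bullet\cos(tD).$$
By finite propagation speed, this equals $e_W\bullet\cos(tD)$.

For general $M$, take an even $\phi$ with $\hat\phi\in C_c^\infty$ and $\int\phi=1$. Put
$$M^{[k]}(\zeta)=\int M(\zeta-\lambda)e^{-(\zeta-\lambda)^2/k}\,k\phi(k\lambda)\,d\lambda.\tag{8}$$
Each $M^{[k]}$ has the form $\int w_k(t)\cos(t\zeta)\,dt$ with $w_k\in C_c$, so it satisfies (7). Also $M^{[k]}\to M$ boundedly and pointwise on the closed strip. The spectral theorem and dominated convergence finish the proof. ∎

### 2.3. Proof of Theorem A

If $\|M_W\|_{s,r}<\infty$, then $M$ is the Poisson integral of continuous boundary values, so Lemma 1 applies. The function $M_W(\sigma+\cdot)+M_W(\sigma-\cdot)$ is even. Multiplication by $e^{i\tau\ell}$ is an isometry of $L^p(\mu)$. For $p>1$, formulas (5), (7) and (3), together with (H), give
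$$\|M(D_X)\|_{p,\mu_X}\le C\|M_W\|_{s,r}\int(1+|\sigma|)^C\,d|m|.$$

Now let $p=1$. The space $\mathfrak h^1$ is generated by $L^2$-normalized atoms of two kinds: mean-zero atoms on balls of radius at most $1$, and arbitrary atoms on balls of radius $1$. On such balls $\chi$ is uniformly comparable to its value at the centre. So multiplication by $\chi$ maps $\mathfrak h^1(\mu_X)$ boundedly to $\mathfrak h^1(\mu)$.

It remains to check that multiplication by $e^{i\tau\ell}$ has norm $O(1+|\tau|)$ on $\mathfrak h^1(\mu)$. Atoms of the second kind are preserved. Let $a$ be a mean-zero atom on a ball $B$ of radius $\rho$, and put $c=\int e^{i\tau\ell}a\,d\mu$. Then $|c|\le\min(1,|\tau|\rho)$, and $e^{i\tau\ell}a-c1_B/\mu(B)$ is a bounded multiple of an atom. Telescoping over concentric balls gives
$$\|1_B/\mu(B)\|_{\mathfrak h^1}\le C(1+\log(1/\rho)).$$
This proves the bound, and (7) gives (HX) as before.

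For the converse, let $G$ be stratified, $p>1$, and let $F$ be even with $\hat F\in C_c^\infty$. Apply (HX) to $M(\zeta)=F(\zeta/R)$ with $R\ge1$. Since $\ell$ is homogeneous of degree $1$, dilation and (3) give
$$\|e_{W/R}\bullet F(D)\|_{p\to p}\le C\|F(\cdot+iW/R)\|_{s,r}.$$
Letting $R\to\infty$ gives (H) for this $F$. For general $F$, use the approximants (8) on the real line. Their norms are at most $C\|F\|_{s,r}$ by §1.4. ∎

### 2.4. Proof of the Corollary

In each row, the known theorem without drift states that, for $1<p_1<\infty$ and $\sigma>n/2$,
$$\|F(D)\|_{p_1\to p_1}\le C\sup_{t>0}\|\psi_1F(t\,\cdot)\|_{H^\sigma_{r_0}}.\tag{9}$$
In the first row $r_0=\infty$ [A, DOS]. In the others $r_0=2$. See [Ch, MM] for stratified groups, [He, MS, Ma] for Métivier groups, [HY, Theorem 1.1] for the Engel group, and [MP, Theorem 1.2] for the last row.

By (3), this gives (H) with parameters $(p_1,\sigma,2)$. In the first row, Sobolev embedding gives it with a large finite exponent in place of $2$. We also have the trivial bound $\|F(D)\|_{2\to2}\le C\|F\|_{s_2,r_2}$ whenever $s_2>1/r_2$.

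Interpolate these two bounds as in [MOV, proof of Proposition 3.8(i)]. The parameters $1/p$, $s$ and $1/r$ interpolate linearly [MOV, Lemma 2.9]. Let $p_1\downarrow1$, $\sigma\downarrow n/2$, $r_2\uparrow\infty$ and $s_2\downarrow0$. Since $\|F\|_{s,r}$ increases with $s$ and $r$ up to constants, we obtain (H) for $s>n\alpha_p$ and the stated $r$. Theorem A gives (HX).

For $p=1$, we use the estimate underlying (9) in the first four rows. If $\sigma>n/2$ and $F$ is supported in $[1/2,4]$, then for some $\epsilon>0$ the convolution kernels satisfy
$$\sup_{t>0}\int|k_{F(tD)}(x)|\,(1+|x|/t)^\epsilon\,d\mu(x)\le C\|F\|_{H^\sigma_{r_0}}.$$
See [MOV, proof of Lemma 4.1], [MM], [GS, §2] and [HY, Corollary 6.1]. As in those proofs, it yields Hörmander's integral condition for the kernel of any $F(D)$ with $\|F\|_{s,r}<\infty$.

It also yields integrability of that kernel on $\{|x|>2\}$. Indeed, subtract $F(0)e^{-\lambda^2}$ and decompose dyadically. The piece at frequency $2^j$ contributes $O(2^{-\epsilon|j|})$, by the weight if $j\ge0$ and by (4) if $j<0$. These two kernel properties and $L^2$-boundedness imply boundedness from $\mathfrak h^1(\mu)$ to $L^1(\mu)$. This is the criterion of [MOV, Proposition 2.7], which holds equally for $\mu$. So (H) holds for $p=1$.

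Finally, suppose that (HX) holds on a stratified group with $p>1$. Then (H) holds by Theorem A. Apply it to $(1-\psi_0)F(\cdot/R)$, dilate, and let $R\to\infty$. This gives (9) with $p_1=p$, $r_0=\infty$ and any $\sigma>s$. By [MMN, Theorem 1.1(i)], such an estimate forces $\sigma\ge\alpha_p\dim G$. Hence $s\ge\alpha_p\dim G$. ∎

## 3. Green operators

Put $Y=\sum(X_j\ell)X_j$. Direct computation gives
$$e^{-z\ell}(\Delta+z^2)e^{z\ell}=\Delta-2zY.$$
For $\operatorname{Re}z>0$, define
$$\mathcal G_z=2z\,e_z\bullet(\Delta+z^2)^{-1},\qquad\text{so that}\qquad \mathcal G_z^*=2\bar z\,e_{-\bar z}\bullet(\Delta+\bar z^2)^{-1}.$$
For smooth $u$ on $\mathbb R$, write
$$|u|_q=\|\hat u\|_{\mathcal M_q},\qquad [u]_q=\sum_{k=0}^2\Big(|u^{(k)}|_q+\int_{-\infty}^0|u^{(k)}(t)|\,dt\Big).$$
Then $\|u\|_\infty+\|u\|_{H^1}\le C[u]_2\le C[u]_q$ and $|\phi u|_q\le\|\hat\phi\|_1|u|_q$.

**Proposition 2.** *The estimate*
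$$\|u\bullet\mathcal G_z\|_{p\to p}\le C[u]_q\qquad(u\in C_c^\infty(\mathbb R))$$
*holds, locally uniformly in $z$, in each of the following cases:*

- (a) *$p=q=2$ and $\operatorname{Re}z>0$;*
- (b) *$1<p=q<\infty$ and $z>0$;*
- (c) *$1<q<p<2$ and $|\arg z|<\frac\pi2(1-\alpha_p/\alpha_q)$;*
- (d) *$G$ is nilpotent, $1<p=q<\infty$ and $\operatorname{Re}z>0$.*

We prove (a)–(c) here and (d) in §4.

**A reduction for (a) and (b).** In these cases $(\Delta+z^2)^{-1}$ and its adjoint are bounded on $L^q$. Take a smooth $\theta$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put $v=\theta u$, $v_0=v-v''$ and $S=\mathcal G_z+\mathcal G_z^*$. Then
$$u\bullet\mathcal G_z=v\bullet S+(u-v)\bullet\mathcal G_z-v\bullet\mathcal G_z^*.$$
The functions $(u-v)e_z$ and $ve_{-\bar z}$ have $H^1$ norm at most $C[u]_2$, so (6) bounds the last two terms. The function $u-v$ and its first two derivatives have $L^1$ norm at most $C[u]_q$, so $|v_0|_q\le C[u]_q$. It therefore suffices to prove
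$$\|v\bullet S\|_{q\to q}\le C|v_0|_q.\tag{10}$$

**Proof of (a).** We first show that the form $S$ is nonnegative. For $f\in C_c^\infty$, $\epsilon>0$ and $\kappa=z+\epsilon$, let
$$w=e^{-z\ell}(\Delta+\kappa^2)^{-1}(e^{z\ell}f)=\kappa^{-1}\int_0^\infty e^{-\kappa t}e^{-z\ell}\cos(tD)(e^{z\ell}f)\,dt.$$
On the support of the integrand, $|e^{-z\ell}|\le C_fe^{t\operatorname{Re}z}$. The wave $\cos(tD)(e^{z\ell}f)$ and its images under $X_j$ and $\Delta$ are bounded in $L^2$, uniformly in $t$. Hence $w$, $X_jw$ and $\Delta w$ belong to $L^2$, and
$$(\Delta-2zY+2\epsilon z+\epsilon^2)w=f.$$
Since $Y$ is skew-symmetric,
$$\operatorname{Re}\big(z^{-1}\langle f,w\rangle\big)=\operatorname{Re}(z^{-1})\Big(\sum\|X_jw\|_2^2+\epsilon^2\|w\|_2^2\Big)+2\epsilon\|w\|_2^2\ge0.$$
Equivalently, $\operatorname{Re}\langle zw,f\rangle\ge0$. Letting $\epsilon\to0$ gives $\langle Sf,f\rangle\ge0$.

Let $a=1+\operatorname{Re}z$ and $\rho(t)=\frac a2e^{-a|t|}$. Then
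$$|\hat v(\tau)|\le|v_0|_2(1+\tau^2)^{-1}\le|v_0|_2\,\hat\rho(\tau).$$
In the formula (6) for $v\bullet S$, apply Cauchy–Schwarz first to the form $S$ and then in $\tau$. This gives
$$|\langle(v\bullet S)f,g\rangle|\le|v_0|_2\,\langle(\rho\bullet S)f,f\rangle^{1/2}\langle(\rho\bullet S)g,g\rangle^{1/2}.$$
Both $\rho e_z$ and $\rho e_{-\bar z}$ lie in $H^1$, so $\rho\bullet S$ is bounded on $L^2$ by (6). This proves (10). ∎

**Proof of (b).** We use transference in the spirit of Coifman and Weiss [CW], along random paths. Let $B_\sigma$ be the diffusion started at $e$ with generator $-\Delta+2zY$. Its increments $B_{\sigma'}^{-1}B_\sigma$, $\sigma'<\sigma$, are stationary and independent. Its semigroup $P_\sigma f(x)=\mathbb Ef(xB_\sigma)$ satisfies
$$P_\sigma=e^{-\sigma z^2}e_z\bullet e^{-\sigma\Delta},\qquad \mathcal G_z=2z\int_0^\infty P_\sigma\,d\sigma.$$
The real process $\xi_\sigma=\ell(B_\sigma)$ has generator $\partial^2+2z\partial$. Its Green density is $(2z)^{-1}e^{z(t-|t|)}\le(2z)^{-1}$.

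Let $\varphi(t)=e^{-t}1_{t>0}$. For $T>0$, define the random functions
$$O(t)=\int_0^T\varphi(\xi_\sigma-t)\,d\sigma,\qquad Jf(x,t)=\int_0^Tf(xB_\sigma)\,\varphi(\xi_\sigma-t)\,d\sigma.$$
Ordering the times and using the Markov property (Kac's moment argument) gives
$$\mathbb EO(t)^k\le k!\,(2z)^{1-k}\,\mathbb EO(t)\qquad(k=1,2,\dots).$$
Since $\int O=T$, it follows that $\mathbb E\|O\|_k^k\le C_kT$ for all integers $k\ge1$, and hence for all real $k\ge1$. By Minkowski's inequality and right invariance,
$$\|Jf\|_{L^q(G\times\mathbb R)}\le\|f\|_q\|O\|_q.$$

For $f,g\in C_c^\infty$, consider
$$I_T=\mathbb E\int_G\iint v_0(t-t')\,Jf(x,t)\,\overline{Jg(x,t')}\,dt\,dt'\,d\mu(x).$$
The preceding bounds and Hölder's inequality give
$$|I_T|\le CT\,|v_0|_q\|f\|_q\|g\|_{q'}.$$

On the other hand, $|\hat\varphi(\tau)|^2=(1+\tau^2)^{-1}$, so
$$\iint v_0(t-t')\varphi(a-t)\varphi(a'-t')\,dt\,dt'=v(a-a').$$
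Using this and the substitution $x\mapsto xB_{\sigma'}^{-1}$, we get
$$\begin{aligned}I_T&=\int_0^T\!\!\int_0^T\mathbb E\Big[v\big(\ell(B_{\sigma'}^{-1}B_\sigma)\big)\int_Gf(xB_{\sigma'}^{-1}B_\sigma)\overline{g(x)}\,d\mu(x)\Big]d\sigma\,d\sigma'\\&=\int_0^T(T-\sigma)\,\big\langle\big(v\bullet(P_\sigma+P_\sigma^*)\big)f,g\big\rangle\,d\sigma.\end{aligned}$$
The function $\langle(P_\sigma+P^*_\sigma)|f|,|g|\rangle$ is $O(e^{-\sigma z^2})$. By dominated convergence, $I_T/T\to(2z)^{-1}\langle(v\bullet S)f,g\rangle$. This proves (10). ∎

**Proof of (c).** We follow Stein's argument for the analyticity of diffusion semigroups [St]. By (6), the map
$$z\mapsto u\bullet\mathcal G_z=2z\,(ue_z)\bullet(\Delta+z^2)^{-1}$$
is holomorphic with values in the bounded operators on $L^2$.

Consider the domain $\{\epsilon<|z|<1/\epsilon,\ 0<\arg z<\pi/2-\epsilon\}$. Let $\vartheta_\epsilon(z)$ be the harmonic measure of its real side. Use (b) on that side and (a) on the rest of the boundary. After a conformal map onto a strip, Stein's interpolation theorem gives the bound $C_\epsilon[u]_q$ on $L^{\tilde p}$, where $\alpha_{\tilde p}=\vartheta_\epsilon(z)\alpha_q$.

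As $\epsilon\downarrow0$, $\vartheta_\epsilon(z)$ increases to $1-\frac2\pi\arg z$. By Dini's theorem, the convergence is uniform on compact subsets of $\{z\ne0:0\le\arg z<\pi/2\}$. On a compact subset of the upper half of the sector in (c), we can therefore arrange $\alpha_{\tilde p}\ge\alpha_p$. Interpolation with (a) gives the $L^p$ bound. The lower half is treated in the same way. ∎

## 4. Nilpotent groups: proof of Proposition 2(d)

We use two known results.

**Transference** [CW]. If $\pi:G_1\to G_2$ is a homomorphism of Lie groups, $G_1$ is nilpotent, and $k$ is a finite measure on $G_1$, then
$$\|R(\pi_*k)\|_{p\to p}\le\|R(k)\|_{p\to p}.\tag{11}$$

**Hulanicki's theorem** [Hu]. On a graded group, a Schwartz function of a positive Rockland operator has a Schwartz convolution kernel, which depends continuously on the function.

### Step 0. Reduction to a free group

After an orthogonal change of the fields, we may assume $X_1=Y$, $X_1\ell=1$, and $X_i\ell=0$ for $i\ge2$. The group $G$ is a quotient of a free nilpotent group on $\nu$ generators.

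On the free group, the kernel of $e^{-w\Delta}$, $\operatorname{Re}w>0$, is Schwartz, and its $L^1$ norm depends only on $\arg w$. The formula
$$(\Delta+z^2)^{-1}=z^{-1}\int_0^\infty e^{-\sigma z}e^{-\sigma\Delta/z}\,d\sigma$$
shows that $(\Delta+z^2)^{-1}=R(g_z)$, where $z\mapsto g_z\in L^1$ is holomorphic.

The push-forward of $g_z$ to a quotient is the corresponding resolvent kernel there. For $z>0$ this holds because heat kernels push forward to heat kernels, and it extends to all $z$ by analytic continuation. By (11), we may assume that $G$ is free.

Write $\mathcal G_z=R(\gamma_z)$, where $\gamma_z=2ze^{z\ell}g_z$. Pushing forward to the quotient $\mathbb R$ gives
$$\ell_*\gamma_z=e^{z(t-|t|)}\,dt.\tag{12}$$

Let $\delta$ now denote the automorphism with $X_1\mapsto4X_1$ and $X_i\mapsto2X_i$ for $i\ge2$. Then $\ell\circ\delta=4\ell$. Choose $\eta\in C_c^\infty(1/4,4)$ with $\sum_{j\ge0}\eta(4^{-j}t)=1$ for $t\ge1$. For $j\ge0$, put
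$$\gamma_z^j=4^{-j}\delta^{-j}_*\gamma_z,\qquad \Phi^j_z=\eta(\ell)\gamma_z^j.$$
Thus $\eta(4^{-j}\ell)\gamma_z=4^j\delta_*^j\Phi_z^j$.

### Step 1. The family $(\Phi_z^j)_{j\ge0}$ is bounded in $\mathcal S(G)$, locally uniformly in $z$

*Decay for real $z\in[1,2]$.* The measure $\gamma_z^j$ is $2z$ times the Green measure of the diffusion $\delta^{-j}B_{4^j\sigma}$. Its generator is
$$\mathcal A=4^{-j}X_1^2+\sum_{i\ge2}X_i^2+2zX_1.$$
By mollifying $|x|$, choose a smooth $\rho$ such that $\rho-|\cdot|$, $X_i\rho$ and $X_i^2\rho$ are bounded. For $w=e^{-\ell+\epsilon\rho}$, with $\epsilon>0$ small and independent of $j$ and $z$,
$$\mathcal Aw=(4^{-j}-2z+O(\epsilon))\,w\le-w/2.$$
By Itô's formula and Fatou's lemma, the expectation of $w$ at time $\sigma$ is at most $e^{-\sigma/2}w(e)$. Consequently,
$$\int_{\{\ell\le5\}}e^{\epsilon|x|}\gamma_z^j(x)\,d\mu(x)\le C.\tag{13}$$

*Smoothness for real $z\in[1,2]$.* Away from $e$, the nonnegative density $\gamma^j_z$ is annihilated by $4^{-j}X_1^2+\sum_{i\ge2}X_i^2-2zX_1$. To get estimates uniform in $j$, we lift this equation to a fixed one.

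Let $G'$ be free nilpotent of the same step on generators $Z_0,\dots,Z_\nu$. Define $\pi:G'\to G$ by
$$Z_0\mapsto-2zX_1,\qquad Z_1\mapsto cX_1,\qquad Z_i\mapsto X_i\quad(i\ge2).$$
For $(c,z)\in[0,1]\times[1,2]$, these maps form a compact family of linear surjections in exponential coordinates. So there are bounded open neighbourhoods $U'\subset G'$ and $U\subset G$ of the identities such that $|\ell|\le1/8$ on $U$ and $\pi_*(1_{U'}dy)\le C1_U\mu$ throughout the family.

Take $c=2^{-j}$ and $1/4\le\ell(x)\le4$. On $U'$, the function $y\mapsto\gamma_z^j(x\pi(y))$ is annihilated by $Z_0+\sum_{i\ge1}Z_i^2$. This operator is hypoelliptic by Hörmander's theorem. By the closed graph theorem, each derivative of a solution at the identity is bounded by a constant times its $L^1(U')$ norm. Using words in $Z_0,Z_2,\dots,Z_\nu$ and then (13), we obtain, for every word $X^I$ in $X_1,\dots,X_\nu$,
$$|X^I\gamma_z^j(x)|\le C_I\int_{xU}\gamma_z^j\,d\mu\le C_I'e^{-\epsilon|x|}.$$
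This proves the claim for $z\in[1,2]$.

*Complex $z$.* By dilation and Proposition 2(a),
$$\|R(\Phi_z^j)\|_{2\to2}=\|4^{-j}\eta(4^{-j}\cdot)\bullet\mathcal G_z\|_{2\to2}\le C,$$
locally uniformly in $\operatorname{Re}z>0$. The operator $R(\Phi_z^j)$ commutes with right-invariant derivatives, and $\int f\Phi_z^j\,d\mu=R(\Phi^j_z)f(e)$. By the local Sobolev inequality, $|\int f\Phi_z^j\,d\mu|$ is therefore bounded by a fixed Schwartz seminorm of $f$.

Let $c^j_{\mathbf n}(z)$ be the Hermite coefficients of $\Phi_z^j$ in exponential coordinates. They are holomorphic in $z$. We have shown two bounds, both uniform in $j$:

- for some $K_0$, $|c^j_{\mathbf n}(z)|\le C(1+|\mathbf n|)^{K_0}$ locally uniformly in the half-plane;
- for every $K$, $|c^j_{\mathbf n}(z)|\le C_K(1+|\mathbf n|)^{-K}$ on $[1,2]$.

Given a compact subset of the half-plane, apply the two-constants theorem in a larger relatively compact domain slit along $[1,2]$. It gives $\vartheta>0$ such that, on the compact set,
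$$|c^j_{\mathbf n}(z)|\le C'_K(1+|\mathbf n|)^{K_0-\vartheta K}.$$
Since $K$ is arbitrary, the claim follows.

### Step 2. Factorization at each scale

Put $\Phi^j=\Phi_z^j-\Phi_1^j$ and $T_j=R\big(u(\ell)\,4^j\delta^j_*\Phi^j\big)$. Only finitely many $T_j$ are nonzero, and
$$u\bullet\mathcal G_z=u\bullet\mathcal G_1+R(k_0)+\sum_{j\ge0}T_j,$$
where
$$k_0=u(\ell)\Big(1-\sum_{j\ge0}\eta(4^{-j}\ell)\Big)(\gamma_z-\gamma_1).$$
Part (b) bounds $u\bullet\mathcal G_1$. The kernel $k_0$ is supported in $\{\ell\le1\}$, so $\|k_0\|_1\le C\|u\|_\infty$. It remains to bound $\sum T_j$ by $C|u|_p$.

Let $N=\ker\ell$. This is a graded group, invariant under $\delta$. In the coordinates $x=n\exp(tX_1)$, Haar measure is $dn\,dt$. By (12),
$$\int_N\Phi^j(n\exp(tX_1))\,dn=0\qquad\text{for all }t.$$
If $N$ is trivial, we are done. Otherwise, Fourier transformation in $t$ gives
$$\Phi^j(n\exp(tX_1))=\int\phi^j_\tau(n)e^{i\tau t}\,d\tau.$$
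By Step 1, the functions $(1+\tau^2)\phi_\tau^j$ form a bounded set in $\mathcal S(N)$. They all have mean zero.

Define $U_\sigma f(x)=\int u(t)e^{i\sigma t}f(x\exp(tX_1))\,dt$. Then
$$T_j=\int R(\delta^j_*\phi_\tau^j)\,U_{4^{-j}\tau}\,d\tau=\int U_{4^{-j}\tau}\,R(\delta_*^j\tilde\phi^j_\tau)\,d\tau.\tag{14}$$
Here $\phi_\tau^j$ is regarded as a measure on $N$. The second formula comes from the coordinates $\exp(tX_1)\,n$, and the functions $\tilde\phi_\tau^j$ have the same properties as the $\phi^j_\tau$.

### Step 3. Summing the scales

By the *$\ell^2$-bound* of a family $(A_j)$ we mean the norm of $(f_j)\mapsto(A_jf_j)$ on $L^p(G;\ell^2)$. We have $U_\sigma=e^{-i\sigma\ell}U_0e^{i\sigma\ell}$ and $\|U_0\|_{p\to p}\le|u|_p$. By the Marcinkiewicz–Zygmund theorem, every family $(U_{\sigma_j})$ has $\ell^2$-bound at most $C|u|_p$.

We use standard Littlewood–Paley theory on $N$ (see [FS]), applied on each coset $xN$. A dyadic partition of the spectrum of a positive Rockland operator on $N$ gives self-adjoint operators $L_a=R(\delta^a_*\Theta)$, $a\in\mathbb Z$. Here $\Theta\in\mathcal S(N)$ has mean zero, and $\sum L_a^2=I$ strongly on $L^2$. The square function $(\sum|L_af|^2)^{1/2}$ is bounded on $L^p$ and on $L^{p'}$.

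Let $f^*$ be the Hardy–Littlewood maximal function of $f$ along the cosets of $N$. Then $|L_af|\le Cf^*$. For $\phi$ in a bounded set of mean-zero Schwartz functions, the usual almost-orthogonality estimate gives, for some $\epsilon>0$,
$$|L_{j+a}R(\delta_*^j\phi)f|+|R(\delta_*^j\phi)L_{j+a}f|\le C2^{-\epsilon|a|}f^*.$$

Apply the Fefferman–Stein vector-valued maximal inequality. Use the first formula in (14) if $|a|\ge|a'|$, and the second otherwise. It follows that the family $(L_{j+a}T_jL_{j+a'})_j$ has $\ell^2$-bound at most $C2^{-\epsilon\max(|a|,|a'|)}|u|_p$. Therefore
$$\begin{aligned}\Big|\sum_j\langle T_jf,g\rangle\Big|&\le\sum_{a,a'}\Big|\sum_j\big\langle(L_{j+a}T_jL_{j+a'})L_{j+a'}f,\;L_{j+a}g\big\rangle\Big|\\&\le C|u|_p\|f\|_p\|g\|_{p'}.\end{aligned}$$
This proves (d). ∎

## 5. Proofs of Theorems B and C

### 5.1. The upper bound (1)

For Theorem B, let $\Omega$ be the sector in Proposition 2(c). For Theorem C, let $\Omega$ be the right half-plane and $q=p$. Put $z_\lambda=W-i\lambda$. In both cases there is a compact interval $I\supset\operatorname{supp}\omega$ such that $z_\lambda\in\Omega$ for all $\lambda\in I$.

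Put $h=\omega M_W$, and normalize so that
$$\|h\|_{\mathcal M_q}+\|(1-\omega)M_W\|_{s,r}\le1.$$
Then $\|M\|_\infty\le C$.

*One-sided decay.* For $\beta$ in a bounded subset of $C_c^\infty(\mathbb R)$ and every $K$,
$$|(\beta M_W)^\vee(t)|\le C_K(1+|t|)^{-K}\qquad(t\le0).\tag{15}$$
Indeed, shifting the contour down by $W$ gives $|(e^{-\lambda^2}M_W)^\vee(t)|\le C\min(1,e^{Wt})$. Convolving with the Schwartz function $(e^{\lambda^2}\beta)^\vee$ gives (15).

*Splitting $M$.* Define
$$M^\sharp(\zeta)=\frac1{2\pi}\int h(\lambda)\frac{2z_\lambda}{\zeta^2+z_\lambda^2}\,d\lambda=2\int_0^\infty\check h(t)e^{-Wt}\cos(t\zeta)\,dt,\qquad M^\flat=M-M^\sharp.$$
The function $M^\sharp$ is even and belongs to the Hardy space $H^2(\Sigma_W)$. Computing its boundary value from the second formula gives
$$M^\flat_W(\xi)=(1-\omega(\xi))M_W(\xi)+\int_{-\infty}^0\check h(t)e^{-it\xi}\,dt-\frac1{2\pi}\int\frac{h(\lambda)\,d\lambda}{2W-i(\lambda+\xi)}.$$
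The last term is a symbol of order $-1$. So is the middle term: all its derivatives are bounded by (15), and outside $I$ it is a constant multiple of $\int h(\lambda)(\lambda-\xi)^{-1}d\lambda$. Hence $\|M_W^\flat\|_{s,r}\le C$.

Both $M$ and $M^\sharp$ are Poisson integrals of their boundary values, so $M^\flat\in H_e^\infty(\Sigma_W)$. By (HX), $\|M^\flat(D_X)\|_{p,\mu_X}\le C$.

*The singular part.* Let $\Gamma\subset\Omega$ be a contour surrounding the segment $\{z_\lambda:\lambda\in I\}$. Since $e_W=e_{i\lambda}e_{z_\lambda}$, Cauchy's formula and (6) give
$$e_W\bullet M^\sharp(D)=\frac1{2\pi}\int h(\lambda)\,e_{i\lambda}\bullet\mathcal G_{z_\lambda}\,d\lambda=\frac1{2\pi i}\oint_\Gamma u_z\bullet\mathcal G_z\,dz,$$
where $\hat u_z(\lambda)=h(\lambda)/(z-z_\lambda)$.

For $k\le2$ and $z\in\Gamma$, the functions $\lambda^k/(z-z_\lambda)$ are uniformly smooth near $I$. Thus $|u_z^{(k)}|_q\le C$, and (15) bounds $\int_{-\infty}^0|u_z^{(k)}|$. So $[u_z]_q\le C$ on $\Gamma$.

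By Leibniz's rule, $[\psi_0(\epsilon\,\cdot)u_z]_q\le C$ for $0<\epsilon\le1$. Apply Proposition 2(c) or 2(d) and let $\epsilon\to0$. This gives $\|u_z\bullet\mathcal G_z\|_{p\to p}\le C$ on $\Gamma$. By (5), $\|M^\sharp(D_X)\|_{p,\mu_X}\le C$, which proves (1). ∎

### 5.2. The lower bound (2)

Let $G$ be nilpotent and suppose that $A=\|M(D_X)\|_{p,\mu_X}<\infty$. Put $M^\epsilon(\zeta)=M(\zeta)e^{-\epsilon\zeta^2}$. Since $e^{-\epsilon\Delta_X}$ is a contraction on $L^p(\mu_X)$,
$$\|e_W\bullet M^\epsilon(D)\|_{p\to p}\le e^{\epsilon b^2}A.$$
For $0<\vartheta<1$, put $y=\vartheta W$ and define $p_\vartheta$ by $\alpha_{p_\vartheta}=\vartheta\alpha_p$. Stein interpolation for the family $\zeta\mapsto e_\zeta\bullet M^\epsilon(D)$ gives
$$\|e_y\bullet M^\epsilon(D)\|_{p_\vartheta\to p_\vartheta}\le\|M\|_\infty^{1-\vartheta}(e^{\epsilon b^2}A)^\vartheta.$$

The kernel of $F(D)$ depends continuously in $L^1$ on the even Schwartz function $F$. This follows from Hulanicki's theorem by push-forward from a free nilpotent group. Both $M^\epsilon$ and $M^\epsilon(\cdot+iy)$ are Schwartz on $\mathbb R$. So $M^\epsilon(D)=R(k)$ with $k\in L^1$, and Lemma 1, with $y$ in place of $W$, shows that $e^{y\ell}k\in L^1$.

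The push-forward $\ell_*k$ is the kernel of the same multiplier on $\mathbb R$, namely $(M^\epsilon)^\vee$. Hence $\ell_*(e^{y\ell}k)$ has Fourier transform $M^\epsilon(\cdot+iy)$. By (11),
$$\|M^\epsilon(\cdot+iy)\|_{\mathcal M_{p_\vartheta}}\le\|M\|_\infty^{1-\vartheta}(e^{\epsilon b^2}A)^\vartheta.$$
Test on Schwartz functions, let $\vartheta\to1$, and then let $\epsilon\to0$. This gives $\|M_W\|_{\mathcal M_p}\le A$.

Finally, $M_W\in\mathcal M_p$ implies $\omega M_W\in\mathcal M_p$. So (1) and (2) give the equivalence in Theorem C. ∎
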